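\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\WFR}{\operatorname{WFR}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title{Square Root Normal Fields and the Wasserstein Fisher Rao metric:\\ a short proof via Moser's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartman, Bauer and Klassen proved that the Square Root Normal Field (SRNF) distance between two Lipschitz surfaces equals the Wasserstein Fisher Rao (WFR) distance between their area measures. Their argument passes through the piecewise linear case, where reparametrizations are built simplex by simplex. We give a short and self-contained proof in which every reparametrization is a composition of flows. It rests on one observation: in dimension at least two every Borel set lies in a connected open set of almost the same measure, so that Moser's method can be used to redistribute mass inside an arbitrary Borel set. The same proof gives the general form of the theorem, for maps into the cone over a compact manifold.
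\end{abstract}

\tableofcontents

\section{Introduction}
This article is about an identity between two distances of different origin. One comes from shape analysis and is an infimum over a diffeomorphism group. The other comes from optimal transport and is the value of a convex problem for measures. We recall both, and the work that connects them, before explaining our proof.

\medskip\noindent
{\bf Shape analysis of surfaces:} A distance between shapes should not depend on how they are parametrized. Jermyn, Kurtek, Klassen and Srivastava~\cite{JKKS} represent a surface by its Square Root Normal Field (SRNF), the unit normal weighted by the square root of the area element. Reparametrizations act on these fields by $L^2$ isometries, and the SRNF distance is the $L^2$ distance between orbits. It is only a pseudo-distance, as the examples of Klassen and Michor~\cite{KM} show.

\medskip\noindent
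{\bf Unbalanced optimal transport:} The Wasserstein Fisher Rao (WFR), or Hellinger--Kantorovich, distance compares measures whose total masses may differ. It was introduced in~\cite{CPSV1,KMV,LMS}. Among its static descriptions are one by semi-couplings~\cite{CPSV2} and one by transport on a cone~\cite{LMS}. For smooth densities it also arises from a Riemannian submersion~\cite{GV}.

\medskip\noindent
{\bf The connection:} Bauer, Hartman and Klassen~\cite{BHK} discovered that the SRNF distance between piecewise linear (PL) surfaces is the WFR distance between their area measures. In~\cite{HBK} they extended this to all square integrable fields, hence to all Lipschitz surfaces, and then to maps into the cone over a compact manifold. The identity fails for general curves, but Cristinelli and Iglesias~\cite{CI} have recently established it for convex planar loops.

\subsection{Contributions of the article}
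We give a new proof of the main theorem of~\cite{HBK} and of its generalization to cones, cf.\ Theorems~\ref{thm:main} and~\ref{thm:cone}. To a field $q$ one associates a measure $\mu_q$ on the sphere, and we split the theorem into two statements about the fibers of $q\mapsto\mu_q$:
\begin{enumerate}
\item the WFR distance between two measures is the $L^2$ distance between their fibers (Lemma~\ref{lem:fibers});
\item every orbit of the diffeomorphism group is dense in its fiber (Proposition~\ref{prop:dense}).
\end{enumerate}
The first involves no diffeomorphisms and the second no transport problem. Triangulations, the extension of PL homeomorphisms, discrete semi-couplings and the triangle inequality for $\WFR$, on which the earlier proof relies, are not needed. No result of~\cite{BHK,HBK} is used.

The first statement is essentially known. It is the cone formulation of Liero, Mielke and Savar\'e~\cite[Section~7]{LMS}, written for maps instead of plans; see~\cite[Remark~3.10]{FMS} and~\cite{SS} for the comparison with semi-couplings. We include its short proof. The second statement carries the geometry, and we derive it from the flow method of Moser~\cite{Moser}. What we add is Lemma~\ref{lem:move}, which makes this method available on any Borel set, and the reduction of the theorem to that lemma. Proposition~\ref{prop:dense} is close in spirit to the approximation of measure preserving maps by diffeomorphisms, for which see Brenier and Gangbo~\cite{BG}. Moser's theorem has also been applied to vector valued half-densities by Khesin and Modin~\cite{KhM}, for a larger group that can rotate the values pointwise.

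\section{Preliminaries}
\subsection{The Wasserstein Fisher Rao distance}
Let $N$ be a compact connected Riemannian manifold with geodesic distance $d$, and let $\cM(N)$ be the set of finite Borel measures on it. Fix $\delta>0$ and put
\[
c(u,v)=\cos\big(\min\{d(u,v)/2\delta,\ \theta\}\big),\qquad u,v\in N,
\]
where the cut-off $\theta$ is either $\pi$ or $\pi/2$.

\begin{definition}[\cite{CPSV2}]
A \emph{semi-coupling} of $\mu_1,\mu_2\in\cM(N)$ is a pair $\pi_1,\pi_2\in\cM(N\times N)$ such that the first marginal of $\pi_1$ is $\mu_1$ and the second marginal of $\pi_2$ is $\mu_2$. Write $\pi_k=a_k\lambda$ with some $\lambda\in\cM(N\times N)$. The cost
\begin{equation}\label{eq:J}
J_\delta(\pi_1,\pi_2)=4\delta^2\Big(\mu_1(N)+\mu_2(N)-2\int_{N\times N}c\,\sqrt{a_1a_2}\,d\lambda\Big)
\end{equation}
does not depend on $\lambda$, and $\WFR_\delta(\mu_1,\mu_2)^2$ is its infimum over all semi-couplings. For $\delta=1/2$ we omit the subscript.
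\end{definition}

\begin{remark}\label{rem:cutoff}
Both cut-offs occur in the literature. They give the same distance, because replacing $c$ by $c^+=\max\{c,0\}$ in~\eqref{eq:J} does not change the infimum. Indeed, $c\le c^+$ gives one inequality. For the other, take a semi-coupling and move the parts of $\pi_1$ and $\pi_2$ lying in $S=\{c<0\}$ to the diagonal, by $(u,v)\mapsto(u,u)$ and $(u,v)\mapsto(v,v)$ respectively. The new pair is a semi-coupling, vanishes on $S$ and dominates the old pair off $S$. So its cost for $c$ is at most the cost of the old pair for $c^+$.
\end{remark}

\subsection{The Square Root Normal Field distance}
Let $M$ be a compact connected oriented Riemannian surface, possibly with boundary, with interior $M^\circ$ and volume measure $m$. Let $\Gamma(M)$ be the group of orientation preserving bi-Lipschitz homeomorphisms of $M$, and $\Diff_c(M)$ the subgroup of smooth diffeomorphisms that are the identity near $\partial M$. With $|D\gamma|$ the Jacobian determinant, the formula
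\[
q*\gamma=\sqrt{|D\gamma|}\;q\circ\gamma
\]
defines a right action of $\Gamma(M)$ on scalar or vector valued $L^2$ functions. By change of variables it is isometric. We write $\|\cdot\|$ for the $L^2$ norm on $M$ and always choose Borel representatives.

For $f\in W^{1,\infty}(M,\R^3)$ let $w_f=df(e_1)\times df(e_2)$, where $(e_1,e_2)$ is a positive orthonormal frame. The SRNF of $f$ is $q_f=w_f/\sqrt{|w_f|}$, taken to be $0$ where $w_f=0$. The chain rule gives $q_{f\circ\gamma}=q_f*\gamma$, and the SRNF distance between the unparametrized surfaces $[f]$ and $[g]$ is
\begin{equation}\label{eq:dS}
d_{\mathcal S}([f],[g])=\inf_{\gamma\in\Gamma(M)}\|q_f-q_g*\gamma\|.
\end{equation}

\subsection{The measure associated with a field}
Write $q\in L^2(M,\R^3)$ as $q=|q|\,\overline q$ with $\overline q:M\to S^2$ Borel, and define
\[
\mu_q=\overline q_*\big(|q|^2m\big)\in\cM(S^2).
\]
The choice of $\overline q$ on $\{q=0\}$ plays no role. For $q=q_f$ this is the area measure of $f$. Another change of variables shows that
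\begin{equation}\label{eq:inv}
\mu_{q*\gamma}=\mu_q\qquad\text{for all }\gamma\in\Gamma(M).
\end{equation}

We will use that $m$ has no atoms, so that a Borel set can be cut into finitely many Borel pieces of any prescribed measures with the right sum. This has the following standard consequence.

\begin{lemma}\label{lem:param}
If $\lambda$ is a Borel measure of total mass $m(M)$ on a compact metric space $Y$, then $\lambda=T_*m$ for some Borel map $T:M\to Y$.
\end{lemma}
\begin{proof}
Take successively finer finite Borel partitions $\mathcal P_k$ of $Y$ into nonempty sets of diameter at most $1/k$. Cut $M$ in the same nested pattern into sets $M_P$, $P\in\mathcal P_k$, with $m(M_P)=\lambda(P)$, and let $T_k$ send each $M_P$ to a point of $P$. The maps $T_k$ converge uniformly to a map $T$, and $\int\varphi\circ T\,dm=\lim_k\int\varphi\circ T_k\,dm=\int\varphi\,d\lambda$ for every continuous $\varphi$.
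\end{proof}

\section{The SRNF distance}\label{sec:srnf}
In this section $N=S^2$, $\delta=1/2$ and $\theta=\pi$, so that $c(u,v)=u\cdot v$.

\subsection{Equality of the SRNF and WFR distances}
\begin{theorem}[{\cite[Theorem~3.1]{HBK}}]\label{thm:main}
For all $q_1,q_2\in L^2(M,\R^3)$,
\[
\inf_{\gamma\in\Gamma(M)}\|q_1-q_2*\gamma\|=\WFR(\mu_{q_1},\mu_{q_2}),
\]
and the infimum is unchanged if it is restricted to $\Diff_c(M)$. In particular $d_{\mathcal S}([f],[g])=\WFR(\mu_{q_f},\mu_{q_g})$ for all $f,g\in W^{1,\infty}(M,\R^3)$.
\end{theorem}

We prepare the proof with three lemmas and a proposition. Besides the triangle inequality, all that we use about the distance in $\R^3$ is that for $u,v\in N$ and $r,s\ge0$
\begin{equation}\label{eq:cos}
|ru-sv|^2=r^2+s^2-2rs\,c(u,v),
\end{equation}
and consequently
\begin{equation}\label{eq:two}
|ru-su|=|r-s|,\qquad |ru-rv|\le r\,d(u,v).
\end{equation}

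\begin{lemma}\label{lem:fibers}
For all $\mu_1,\mu_2\in\cM(N)$,
\[
\WFR(\mu_1,\mu_2)=\inf\big\{\|p_1-p_2\|:\ \mu_{p_1}=\mu_1,\ \mu_{p_2}=\mu_2\big\}.
\]
\end{lemma}
\begin{proof}
Let $\pi_k=a_k\lambda$ be a semi-coupling, with $\lambda$ chosen to have mass $m(M)$. By Lemma~\ref{lem:param}, $\lambda=T_*m$ for some $T=(T_1,T_2):M\to N\times N$. The fields $p_k=\sqrt{a_k\circ T}\;T_k$ satisfy $\mu_{p_k}=\mu_k$, and $\|p_1-p_2\|^2=J(\pi_1,\pi_2)$ by~\eqref{eq:cos}. This proves ``$\ge$''.

Conversely, let $\mu_{p_k}=\mu_k$ and put $T=(\overline{p_1},\overline{p_2})$ and $\lambda=T_*m$. As in~\cite{HBK}, consider the semi-coupling $\pi_k=T_*(|p_k|^2m)$. It has the form $a_k\lambda$, where $a_k\circ T$ is the conditional expectation of $|p_k|^2$ given $T$. By the conditional Cauchy--Schwarz inequality,
\[
\int_M (c\circ T)\,|p_1||p_2|\,dm\le\int_M (c^+\circ T)\,|p_1||p_2|\,dm\le\int_{N\times N}c^+\sqrt{a_1a_2}\,d\lambda .
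\]
Now~\eqref{eq:cos} and Remark~\ref{rem:cutoff} give $\|p_1-p_2\|\ge\WFR(\mu_1,\mu_2)$.
\end{proof}

We turn to the orbits. Define
\[
\Delta(p,q)=\inf_{\gamma\in\Diff_c(M)}\|p-q*\gamma\|.
\]
Since the group acts by isometries, $\Delta$ is symmetric and satisfies the triangle inequality, and clearly $\Delta(p,q)\le\|p-q\|$. The next lemma is Moser's argument~\cite{Moser}, with an error term allowed.

\begin{lemma}\label{lem:moser}
Let $U\subseteq M^\circ$ be open and connected, let $f,g\in L^2(U)$ be nonnegative with equal norms, and let $\epsilon>0$. Then $\|f-g*\gamma\|_{L^2(U)}<\epsilon$ for some $\gamma\in\Diff_c(M)$ that is the identity outside a compact subset of $U$.
\end{lemma}
\begin{proof}
The case $f=g=0$ is trivial. Otherwise, since the action is isometric, we may approximate and rescale, and so assume that $f$ and $g$ are smooth and strictly positive on $U$.

Consider the functions $\dv X$, where $X$ is a smooth vector field with compact support in $U$. A function in $L^\infty(U)$ that annihilates all of them has weak gradient zero. It is therefore constant, as $U$ is connected, and so it annihilates $f^2-g^2$. By the Hahn--Banach theorem we can thus choose $X$ such that
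\[
h=g^2-f^2+\dv X\qquad\text{satisfies}\qquad\|h\|_{L^1(U)}<\epsilon^2 .
\]
For $0\le t\le1$ let $\rho_t=(1-t)f^2+tg^2$, and let $\gamma_t$ be the flow of the time dependent field $X/\rho_t$, extended by zero to $M$. On $U$ we have
\[
\partial_t\big((\rho_t\circ\gamma_t)\,|D\gamma_t|\big)=\big((\partial_t\rho_t+\dv X)\circ\gamma_t\big)\,|D\gamma_t|=(h\circ\gamma_t)\,|D\gamma_t| .
\]
Integrating in $t$ gives $\|(g*\gamma_1)^2-f^2\|_{L^1(U)}\le\|h\|_{L^1(U)}<\epsilon^2$. Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, we can take $\gamma=\gamma_1$.
\end{proof}

The key step is that the connected open set can be replaced by any Borel set.

\begin{lemma}\label{lem:move}
Let $E\subseteq M$ be a Borel set and $u\in N$. Suppose that the fields $p$ and $q$ agree outside $E$, that on $E$ both are nonnegative multiples of $u$, and that $\int_E|p|^2dm=\int_E|q|^2dm$. Then $\Delta(p,q)=0$.
\end{lemma}
\begin{proof}
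As $\partial M$ is a null set, we may assume $E\subseteq M^\circ$. Join one point of $M^\circ$ to each point of a countable dense subset by a piecewise smooth path in $M^\circ$. The union $Z$ of these paths is connected and dense, and $m(Z)=0$ because $\dim M\ge2$. Given $\epsilon>0$, outer regularity yields an open set $U$ with
\[
E\cup Z\subseteq U\subseteq M^\circ,\qquad\int_{U\setminus E}|p|^2\,dm<\epsilon^2 .
\]
Since $Z\subseteq U\subseteq\overline Z$, the set $U$ is connected.

Let $p'$ and $q'$ be obtained by setting $p$ and $q$ to zero on $U\setminus E$, so that $\|p-p'\|=\|q-q'\|<\epsilon$. They agree outside $U$. On $U$ we have $p'=fu$ and $q'=gu$ with nonnegative $f,g$ of equal norm. For the diffeomorphism $\gamma$ of Lemma~\ref{lem:moser} we get $\|p'-q'*\gamma\|=\|f-g*\gamma\|_{L^2(U)}<\epsilon$. Hence $\Delta(p,q)<3\epsilon$.
\end{proof}

\begin{proposition}\label{prop:dense}
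If $\mu_p=\mu_q$, then $\Delta(p,q)=0$.
\end{proposition}
\begin{proof}
Given $\epsilon>0$, choose a Borel map $R:N\to N$ with finitely many values and $d(u,R(u))\le\epsilon$ for all $u$. Replacing $p$ and $q$ by $|p|\,R(\overline p)$ and $|q|\,R(\overline q)$ moves each by at most $\epsilon\sqrt{\mu_p(N)}$, by~\eqref{eq:two}, and the two new fields again have a common measure, namely $R_*\mu_p$. It therefore suffices to treat the case
\[
\mu_p=\mu_q=\sum_{i=1}^n b_i\delta_{u_i},\qquad b_i>0,\quad u_i\text{ distinct}.
\]
The sets $E_i=\{p\ne0,\ \overline p=u_i\}$ and $F_i=\{q\neq0,\ \overline q=u_i\}$ have positive measure. Let $\eta>0$ be so small that each has measure at least $2n\eta$. We can then choose, one after the other, subsets $E_i'\subseteq E_i$ and $F_i'\subseteq F_i$ of measure $\eta$ such that all $2n$ of them are pairwise disjoint. Let $p'$ equal $\sqrt{b_i/\eta}\;u_i$ on each $E_i'$ and zero elsewhere, and define $q'$ in the same way from the sets $F_i'$. Consider the chain
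\[
p\ \xrightarrow{\ \ E_i\ \ }\ p'\ \xrightarrow{\ E_i'\cup F_i'\ }\ q'\ \xrightarrow{\ \ F_i\ \ }\ q .
\]
For each arrow, the $n$ sets written above it are disjoint, and the fields at its two ends vanish almost everywhere outside their union. On the $i$-th set both fields are nonnegative multiples of $u_i$ with squared norm $b_i$. Changing the field on one set at a time, we therefore get from $p$ to $q$ by $3n$ applications of Lemma~\ref{lem:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_1,p_2$ be any fields with $\mu_{p_k}=\mu_{q_k}$. Then
\[
\WFR(\mu_{q_1},\mu_{q_2})\le\inf_{\gamma\in\Gamma(M)}\|q_1-q_2*\gamma\|\le\Delta(q_1,q_2)=\Delta(p_1,p_2)\le\|p_1-p_2\| .
\]
Here the first inequality follows from~\eqref{eq:inv} and Lemma~\ref{lem:fibers}, and the equality from Proposition~\ref{prop:dense}. By Lemma~\ref{lem:fibers}, the infimum of the last term over $p_1,p_2$ equals the first term. The statement about surfaces follows from~\eqref{eq:dS}.
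\end{proof}

\subsection{The role of the dimension}
The dimension of $M$ entered only once, to ensure $m(Z)=0$ in Lemma~\ref{lem:move}. It cannot be lowered to one, as is also noted in~\cite{CI}. For example, let $u,v$ be orthonormal and $M=[0,1]$. Let $p$ equal $u$ on the left half and $v$ on the right half, and let $q$ take these values in the opposite order. Then $\mu_p=\mu_q$. But for increasing $\gamma$ the fields $p$ and $q*\gamma$ can overlap in only one of the two directions, so $\langle p,q*\gamma\rangle\le1/2$ and $\|p-q*\gamma\|\ge1$.

\section{The WFR distance on a general manifold}
Now let $N$, $\delta$ and $\theta$ be arbitrary, and let $M$ have any dimension at least two. The cone $\cC(N)$ is obtained from $N\times[0,\infty)$ by collapsing $N\times\{0\}$ to a point $0$. We write $ru$ for the class of $(u,r)$ and put $|ru|=r$. The formula
\[
d_{\cC}(ru,sv)^2=4\delta^2\big(r^2+s^2-2rs\,c(u,v)\big)
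\]
defines a metric, namely $2\delta$ times the Euclidean cone metric over $(N,\min\{d/2\delta,\theta\})$; see~\cite[Section~3.6]{BBI}. Let $L^2(M,\cC(N))$ consist of the Borel maps $q=|q|\,\overline q:M\to\cC(N)$ with $|q|\in L^2(M)$, with the distance
\[
d_{L^2}(p,q)^2=\int_M d_{\cC}(p(x),q(x))^2\,dm .
\]
Define $q*\gamma$ and $\mu_q\in\cM(N)$ by the same formulas as before, with scalars acting on the radial variable. We keep the factor $4\delta^2$ in both $J_\delta$ and $d_\cC$. By homogeneity, it is equivalent to absorb it into the radial variable and omit it from $J_\delta$, as in the computations of~\cite[Section~4]{HBK}.

\begin{theorem}[{\cite[Theorem~4.1]{HBK}}]\label{thm:cone}
Let $M$ and $N$ be compact connected Riemannian manifolds, with $M$ oriented and $\dim M\ge2$, and let $\delta>0$.
\begin{enumerate}
\item[a)] For all $q_1,q_2\in L^2(M,\cC(N))$,
\[
\inf_{\gamma\in\Gamma(M)}d_{L^2}(q_1,q_2*\gamma)=\WFR_\delta(\mu_{q_1},\mu_{q_2}),
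\]
and the infimum is unchanged if it is restricted to $\Diff_c(M)$.
\item[b)] Every $\mu\in\cM(N)$ equals $\mu_q$ for some $q\in L^2(M,\cC(N))$. If $\mu=\sum_{i=1}^nb_i\delta_{u_i}$ and $\sigma_1,\dots,\sigma_n\subseteq M$ are disjoint Borel sets of positive measure, such as open simplices of a triangulation, one can take $q=\sqrt{b_i/m(\sigma_i)}\;u_i$ on $\sigma_i$ and $q=0$ elsewhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $d$ by $d/2\delta$ and $\delta$ by $1/2$ leaves $c$ unchanged and divides both sides of a) by $2\delta$. So assume $\delta=1/2$. Then~\eqref{eq:cos} holds for $d_\cC$ by definition, and~\eqref{eq:two} follows from $c(u,u)=1$ and $2-2\cos t\le t^2$. Since $d_\cC$ is homogeneous in the radial variable, change of variables shows that the action is isometric and that~\eqref{eq:inv} holds. These facts, the triangle inequality, the compactness of $N$ and $\dim M\ge 2$ are all that was used in the proof of Theorem~\ref{thm:main}; in particular, no two fields were ever added. That proof therefore applies word for word, with $d_{L^2}(p,q)$ in place of $\|p-q\|$, and gives a).

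For b) we may assume $\mu\neq0$. Put $\kappa=\mu(N)/m(M)$ and use Lemma~\ref{lem:param} to find $T:M\to N$ with $T_*m=\mu/\kappa$. Then $q=\sqrt\kappa\;T$ satisfies $\mu_q=\mu$. The formula for finitely supported $\mu$ is immediate from the definition of $\mu_q$.
\end{proof}

\begin{remark}
The orientation of $M$ served only to define $\Gamma(M)$. For non-orientable $M$ the same proof works for the group of all bi-Lipschitz homeomorphisms, with $|D\gamma|$ the absolute value of the Jacobian determinant.
\end{remark}

\end{document}
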